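\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Var}{\mathcal{V}}
\newcommand{\PP}{\mathcal{P}}

\begin{document}
\title{Pointwise variation of averages along cubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider $d$ commuting measure preserving transformations of a probability space. We show that the averages along cubes of $2^d-1$ functions in $L^{2^{d-1}}$ have finite $r$-variation a.e.\ for every $r>2$. Both exponents are optimal. At $r=2$ we obtain jump and oscillation inequalities.
\end{abstract}
\maketitle

\section{Introduction}

The $L^2$ convergence of averages along cubes is due to V. Bergelson \cite{Be} for three functions and to B. Host and B. Kra \cite{HK} in general. In \cite{A1}, I. Assani showed that for bounded functions the averages
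\begin{multline*}
\frac1{N^3}\sum_{m,n,p=0}^{N-1}f_1(T^mx)f_2(T^nx)f_3(T^{m+n}x)f_4(T^px)\\
\cdot f_5(T^{m+p}x)f_6(T^{n+p}x)f_7(T^{m+n+p}x)
\end{multline*}
converge a.e. He treated cubes of every dimension in \cite{A2}. Q. Chu and N. Frantzikinakis \cite{CF} allowed each function to have its own transformation.

S. Donoso and W. Sun \cite{DS} allowed each direction to have its own transformation, and this is our setting. Let $T_1,\dots,T_d$ be commuting measure preserving transformations of a probability space $(X,\mathcal B,\mu)$. Put $V=\{0,1\}^d$ and $V^*=V\setminus\{0\}$. For real valued functions $f_\epsilon$, $\epsilon\in V^*$, set
$$
M_N(x)=\frac1{N^d}\sum_{n_1,\dots,n_d=0}^{N-1}\ \prod_{\epsilon\in V^*}f_\epsilon\big(T_1^{\epsilon_1n_1}\cdots T_d^{\epsilon_dn_d}x\big).
$$
By \cite{DS} these averages converge a.e.\ when the $f_\epsilon$ are bounded. These convergence theorems are qualitative. P. Durcik and K. A. \v Skreb \cite{DSk} quantified the convergence in norm. For $|f_\epsilon|\le1$ and $N_0<N_1<\cdots$ they proved
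\begin{equation}\label{norm}
\sum_j\|M_{N_j}-M_{N_{j-1}}\|_p^{\varrho}\le C\quad\text{if}\quad \varrho>\max\Big\{2,\ \frac{2^d-1}{2^{d-1}}\,p\Big\}.
\end{equation}
They left open the problem of quantifying the pointwise convergence, and they asked for sharp bounds in norm.

We solve the pointwise problem in every dimension, with the best variation exponent. The $r$-variation of a sequence $(a_N)$ is
$$
\Var^r(a_N)=\sup_{N_0<\dots<N_n}\Big(\sum_{j=1}^n|a_{N_j}-a_{N_{j-1}}|^r\Big)^{1/r}.
$$
Its number of $\lambda$-jumps, $J_\lambda(a_N)$, is the supremum of those $J$ for which there are $u_1<v_1\le u_2<\dots\le u_J<v_J$ with $|a_{v_j}-a_{u_j}|>\lambda$ for all $j$. We apply both to $M_N(x)$ at each point $x$, so the times may depend on $x$.

\begin{theorem}\label{main}
Let $r>2$, let $f_\epsilon\in L^{p_\epsilon}(\mu)$ with $2^{d-1}\le p_\epsilon\le 2^d$, and put $1/q=\sum_{\epsilon\in V^*}1/p_\epsilon$. Then for all $t,\lambda>0$
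$$
\mu\{\Var^r(M_N)>t\}+\mu\{\lambda J_\lambda(M_N)^{1/2}>t\}\le Ct^{-q}\prod_{\epsilon\in V^*}\|f_\epsilon\|_{p_\epsilon}^q .
$$
If every $p_\epsilon>2^{d-1}$, then $\|\Var^r(M_N)\|_q\le C\prod_\epsilon\|f_\epsilon\|_{p_\epsilon}$. The constants depend only on $d$, $r$ and the $p_\epsilon$.

In particular, if all $f_\epsilon\in L^{2^{d-1}}(\mu)$, then for a.e.\ $x$ the sequence $M_N(x)$ has finite $r$-variation for every $r>2$, and so converges.
\end{theorem}

Thus the averages of seven functions in $L^4$ have finite $r$-variation a.e. For bounded functions the same method gives more.

\begin{theorem}\label{bounded}
Suppose that $|f_\epsilon|\le1$ for all $\epsilon$. There is a constant $C$, depending only on $d$, such that
\begin{enumerate}
\item $\displaystyle\int J_\lambda(M_N)\,d\mu\le C\lambda^{-2}$ for every $\lambda>0$;
\item $\displaystyle\sum_j\Big\|\max_{N_{j-1}\le N\le N_j}|M_N-M_{N_{j-1}}|\Big\|_2^2\le C$ whenever $N_0<N_1<\cdots$.
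\end{enumerate}
\end{theorem}

Since $|M_N|\le1$, part (2) gives \eqref{norm} for all $1\le p<\infty$ with $\varrho=\max\{2,p\}$, the exponent known for Birkhoff averages. The last theorem shows that neither $r>2$ nor $2^{d-1}$ can be improved in Theorem \ref{main}.

\begin{theorem}\label{sharp}
\begin{enumerate}
\item There are an ergodic $T=T_1=\dots=T_d$ and bounded $f_\epsilon$ for which $\Var^2(M_N)=\infty$ a.e.
\item Let $0<p_\epsilon\le\infty$. The averages $M_N$ converge a.e.\ to a finite limit, for all commuting $T_i$ and all $f_\epsilon\in L^{p_\epsilon}$, if and only if
\begin{equation}\label{range}
\sum_{\epsilon:\ \epsilon_i=1}\frac1{p_\epsilon}\le1\qquad(1\le i\le d).
\end{equation}
When all $p_\epsilon$ equal $p$, this says $p\ge2^{d-1}$.
\end{enumerate}
\end{theorem}

For $d=1$, inequalities of this kind go back to J. Bourgain \cite{Bo} and to R. Jones, R. Kaufman, J. Rosenblatt and M. Wierdl \cite{JKRW}. We follow \cite{JKRW} in comparing the ergodic averages with dyadic ones. The failure of 2-variation estimates through Brownian motion is a known phenomenon (see \cite{JW}), and we include a proof of Theorem \ref{sharp}(1) for completeness.

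The telescoping of box norms over scales comes from V. Kova\v c \cite{Ko}. The threshold $2^{d-1}$ appears in the work of P. Durcik, L. Slav\'ikov\'a and C. Thiele \cite{DST} on singular integrals with cubical structure. To handle times that depend on the point, we switch a dual function on and off and pay for the resulting changes of an energy. This device is used, with a matrix energy, in the proof of variation estimates for the triangular Hilbert transform in \cite{OA}. Our energy is a truncated sum of box forms attached to a face of the cube. It works in every dimension and reaches both endpoints. We use no characteristic factors and none of the earlier convergence theorems for cubes.

\section{Proofs}

The letter $C$ stands for a constant whose value may differ between occurrences. It depends only on $d$, except in the proof of Theorem \ref{main}, where it may also depend on $r$ and the $p_\epsilon$. We put $s=2^{d-1}$ and write $\E$ for the uniform average over a finite set.

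We use Finner's form of H\"older's inequality \cite{Fi}. Let $g_l\ge0$ be functions on a product of probability spaces, and let $p_l\in[1,\infty]$. Suppose that for each coordinate, the sum of $1/p_l$ over the $g_l$ that depend on this coordinate is at most $1$. Then $\int\prod_lg_l\le\prod_l\|g_l\|_{p_l}$.

\subsection{An energy on boxes}

We first work on $\Z^d$. A box is a product $R=I_1\times\dots\times I_d$ of finite intervals of integers. For $\epsilon\in V$ let $[x,y]_\epsilon$ be the point whose $j$-th coordinate is $x_j$ if $\epsilon_j=0$ and $y_j$ if $\epsilon_j=1$. Fix finitely supported functions $F_\epsilon:\Z^d\to\mathbb R$, $\epsilon\in V^*$, and put
$$
\Pi(x,y)=\prod_{\epsilon\in V^*}F_\epsilon([x,y]_\epsilon),\qquad A_N(x)=\E_{y\in x+[0,N)^d}\,\Pi(x,y),
$$
$$
F=\max_\epsilon|F_\epsilon|,\qquad\widetilde F=\max(1,F),\qquad w=F^s,\qquad\Sigma=\sum_{x}\min(w(x),w(x)^2).
$$

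Let $\Omega$ be the set of $x$ such that $\E_{y\in x+[-n,n]^d}\,w([x,y]_\epsilon)>1$ for some $n\ge0$ and some $\epsilon\in V^*$. It is empty if $F\le 1$. The Hardy--Littlewood inequality, applied to $w1_{\{w>1/2\}}$ on the translates of each coordinate subspace, gives
\begin{equation}\label{omega}
|\Omega|\le C\sum_{x:\ w(x)>1/2}w(x).
\end{equation}
Let $x\notin\Omega$, and let $R\ni x$ be a box whose side lengths differ by a factor of at most $2$. Then
\begin{equation}\label{good}
\E_{y\in R}\,w([x,y]_\epsilon)\le4^d\quad(\epsilon\in V^*),\qquad\text{and in particular}\quad\E_Rw\le4^d .
\end{equation}
Each $y_j$ occurs in $s$ of the points $[x,y]_\epsilon$. If $j\ne i$, it occurs in $s/2$ of those with $\epsilon_i=0$. So for such $x$ and $R$, Finner's inequality gives
\begin{equation}\label{finner}
\E_{y\in R}\prod_{\epsilon\in V^*}\widetilde F([x,y]_\epsilon)\le C_0,\qquad
\E_{y\in R}\prod_{\epsilon\in V^*,\ \epsilon_i=0}F([x,y]_\epsilon)^2\le C_0,
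\end{equation}
with $C_0$ depending only on $d$.

If $I$ is an interval of even length, $h_I$ equals $1$ on its left half, $-1$ on its right half and $0$ elsewhere. Let $W=\{\epsilon\in V:\epsilon_i=b\}$ be a face of $V$, and let $H=(H_\epsilon)_{\epsilon\in W}$ be a family of finitely supported real functions on $\Z^d$. Put $w_H=\max_\epsilon|H_\epsilon|^s$. For $t\in\Z$ and $z=(x_j,y_j)_{j\ne i}$ define
$$
\Phi_H(t,z)=\prod_{\epsilon\in W}H_\epsilon([x,y]_\epsilon),\qquad\text{where }x_i=y_i=t.
$$
For a box $R$, the average $\E_z$ is taken over $x_j,y_j\in I_j$, $j\neq i$. We set
\begin{align*}
D(H,R)&=\E_z\big|\E_{t\in I_i}h_{I_i}(t)\Phi_H(t,z)\big|^2\qquad(|I_i|\text{ even}),\\
B(H,R)&=\sum_{\alpha,\beta\in W}\E_{x,y\in R}\prod_{\epsilon\in V}H_{[\alpha,\beta]_\epsilon}([x,y]_\epsilon).
\end{align*}
Note that $[\alpha,\beta]_\epsilon\in W$. The sum over the labels $\alpha,\beta$ makes $B$ a square in every direction, although the functions $H_\epsilon$ are different.

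\begin{lemma}\label{square}
Fix $j$ and the sides of $R$ other than $I_j$. There is a map $U$ from $\Z$ to a Euclidean space, independent of $I_j$, such that
$$B(H,R)=\|\E_{I_j}U\|^2 .$$
If $j=i$ and $|I_i|$ is even, then $\|\E_{I_i}h_{I_i}U\|^2\ge D(H,R)$. Moreover $B(H,R)\le4^{d-1}(\E_Rw_H)^2$.
\end{lemma}

\begin{proof}
Let a prime denote the omission of the $j$-th coordinate, and put $\xi=(\alpha',\beta',x',y')$. The product of the factors with $\epsilon_j=0$ is a function $u(\alpha_j,x_j;\xi)$. The product of those with $\epsilon_j=1$ is $u(\beta_j,y_j;\xi)$, with the same $u$. Let $U(t)$ be the function $\xi\mapsto\sum_{\alpha_j}u(\alpha_j,t;\xi)$, with the norm given by
$$\|v\|^2=\sum_{\alpha',\beta'}\E_{x',y'}\,v(\xi)^2.$$
This proves the identity.

If $j=i$, then $\alpha_i$ takes only the value $b$. The part of $U(t)$ with $\alpha'=(0,\dots,0)$ and $\beta'=(1,\dots,1)$ is then $\Phi_H(t,\cdot)$, which gives the second assertion.

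Finally, $B$ is a sum of $4^{d-1}$ averages of products of $2s$ factors, and each variable occurs in $s$ of the factors. Finner's inequality gives the last assertion.
\end{proof}

A \emph{scheme} is a sequence $\PP_0,\dots,\PP_L$ of partitions of $\Z^d$ into boxes, together with directions $i_1,\dots,i_L$, with two properties. The members of $\PP_0$ are points. Halving the $i_l$-th side of any $R\in\PP_l$ produces two members of $\PP_{l-1}$. In the next lemma the family $H$ may change from one level to the next.

\begin{lemma}\label{energy}
Fix a scheme, a face $W=\{\epsilon_i=b\}$ and a number $\kappa\ge1$. Let $H^0,\dots,H^L$ be families indexed by $W$, with $w_{H^0}\le w$. Then
\begin{multline}\label{tel}
\sum_{l:\ i_l=i}\ \sum_{\substack{R\in\PP_l\\ \E_Rw_{H^l}\le\kappa}}|R|\,D(H^l,R)\\
\le C\kappa\Sigma+\sum_{l=1}^L\sum_{R\in\PP_{l-1}}|R|\,\big|B(H^l,R)-B(H^{l-1},R)\big| .
\end{multline}
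We also have
\begin{equation}\label{telw}
\sum_{l:\ i_l=i}\ \sum_{\substack{R\in\PP_l\\ \E_Rw\le\kappa}}|R|\,\big|\E_{x\in R}h_{I_i}(x_i)w(x)\big|^2\le C\kappa\Sigma .
\end{equation}
\end{lemma}

\begin{proof}
Put $\theta=2^d\kappa$. Let $\phi(u)=u$ for $0\le u\le\theta^2$, and $\phi(u)=2\theta\sqrt u-\theta^2$ for $u\ge\theta^2$. Then $\phi$ is 1-Lipschitz, $0\le\phi(u)\le\min(u,2\theta\sqrt u)$, and $v\mapsto\phi(\|v\|^2)$ is convex on any Euclidean space.

Let $R\in\PP_l$ have halves $R^\pm\in\PP_{l-1}$. Apply Lemma \ref{square} with $j=i_l$, and put $u=\E_{I_j}U$ and $v=\E_{I_j}h_{I_j}U$. Then $B(H,R)=\|u\|^2$ and $B(H,R^\pm)=\|u\pm v\|^2$, so
$$
\tfrac12\phi(B(H,R^+))+\tfrac12\phi(B(H,R^-))-\phi(B(H,R))\ge0 .
$$
If $\E_Rw_H\le\kappa$, then $\E_{R^\pm}w_H\le2\kappa$, and all three values of $B$ are at most $\theta^2$. In that case the left side equals $\|v\|^2$, which is at least $D(H,R)$ when $i_l=i$.

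Put $\mathcal E_l(H)=\sum_{R\in\PP_l}|R|\,\phi(B(H,R))$. We have shown that the left side of \eqref{tel} is at most
\begin{multline*}
\sum_{l=1}^L\big(\mathcal E_{l-1}(H^l)-\mathcal E_l(H^l)\big)\\
=\mathcal E_0(H^0)-\mathcal E_L(H^L)+\sum_{l=1}^L\big(\mathcal E_{l-1}(H^l)-\mathcal E_{l-1}(H^{l-1})\big).
\end{multline*}
Since $B(H^0,\{x\})\le4^{d-1}w(x)^2$, we have $\mathcal E_0(H^0)\le C\kappa\Sigma$. Also $\mathcal E_L\ge0$, and $\phi$ is 1-Lipschitz. This proves \eqref{tel}. The same argument, with $(\E_Rw)^2$ in place of $B(H^l,R)$, proves \eqref{telw}.
\end{proof}

\subsection{Jumps and oscillation of the dyadic averages}

The main idea is easiest to see for dyadic averages. Consider the scheme in which $\PP_{dk}$ consists of the standard dyadic cubes of side $2^k$, and the sides are doubled one at a time between $\PP_{dk}$ and $\PP_{d(k+1)}$. Let $R_l(x)$ be the member of $\PP_l$ that contains $x$, and put
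$$E_l(x)=\E_{y\in R_l(x)}\Pi(x,y).$$
Each $E_l$ is finitely supported. For $d\ge2$ the sequence $(E_l)$ need not be a martingale, because $\Pi$ depends on $x$.

\begin{lemma}\label{dyadic}
For every $\lambda>0$,
\begin{equation}\label{dj}
\lambda^2\sum_{x\notin\Omega}J_\lambda(E_l(x))\le C\Sigma .
\end{equation}
If $F\le1$, then for all $l_0\le l_1\le\dots\le l_n$,
\begin{equation}\label{do}
\sum_{j=1}^n\sum_x\max_{l_{j-1}\le l\le l_j}|E_l(x)-E_{l_{j-1}}(x)|^2\le C\Sigma .
\end{equation}
\end{lemma}

\begin{proof}
We may restrict $l$ to $\{0,\dots,L\}$, as the constants will not depend on $L$. Let $G_0=0$, and let $G_1,\dots,G_L$ be finitely supported functions that vanish on $\Omega$ and satisfy $|G_l|\le1$.

Write $F^i$ for the family $(F_\epsilon)_{\epsilon_i=1}$. Write $H^i[G]$ for the family on the face $\{\epsilon_i=0\}$ that has $G$ at the vertex $0$ and $F_\epsilon$ at the other vertices. Let $R\in\PP_l$ and $i=i_l$. For $x\in R$,
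$$
E_{l-1}(x)-E_l(x)=\E_{y\in R}\,h_{I_i}(x_i)h_{I_i}(y_i)\Pi(x,y).
$$
Also $G_l(x)\Pi(x,y)=\Phi_{H^i[G_l]}(x_i,z)\,\Phi_{F^i}(y_i,z)$. The Cauchy--Schwarz inequality in $z$ therefore gives
$$
\Big|\sum_{x\in R}G_l(x)\big(E_{l-1}(x)-E_l(x)\big)\Big|\le|R|\,D(H^i[G_l],R)^{1/2}D(F^i,R)^{1/2}.
$$
The left side is zero if $R\subset\Omega$. Otherwise \eqref{good} shows that $\E_Rw_H\le4^d+1$ for both families. We sum over $R$ and $l$ and apply the Cauchy--Schwarz inequality again. Then, for each $i$, we use \eqref{tel} for the constant family $F^i$ and for the varying family $H^i[G_l]$. The result is
\begin{equation}\label{dual}
\sum_{l=1}^L\sum_xG_l(x)\big(E_{l-1}(x)-E_l(x)\big)\le C\Sigma^{1/2}(\Sigma+\Gamma)^{1/2},
\end{equation}
where
\begin{gather*}
\Gamma=\sum_{i=1}^d\sum_{l=1}^L\sum_{R\in\PP_{l-1}}\Delta_i(G_l,G_{l-1},R),\\
\Delta_i(G,G',R)=|R|\,\big|B(H^i[G],R)-B(H^i[G'],R)\big| .
\end{gather*}

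Let $e_i$ be the $i$-th unit vector. We claim that if $|G|,|G'|\le g\le1$, then
\begin{multline}\label{lip}
\Delta_i(G,G',R)\le C\sum_{x\in R}|G(x)-G'(x)|\\
\cdot\E_{y\in R}\Big(g([x,y]_{e_i})\prod_{\epsilon\ne0,e_i}\widetilde F([x,y]_\epsilon)\Big).
\end{multline}
To see this, replace $G$ by $G'$ in one factor at a time in the definition of $B$. This gives a bounded number of terms, each with a factor $G-G'$ at some vertex $\epsilon$. Exchanging $(x_j,\alpha_j)$ with $(y_j,\beta_j)$ for those $j$ with $\epsilon_j=1$ moves that factor to the vertex $0$. Since $\alpha_i=\beta_i=0$, the vertices $0$ and $e_i$ carry the same label. Hence the factor at $e_i$ is $G$ or $G'$. Every other factor is bounded by $\widetilde F$, and \eqref{lip} follows.

We now prove \eqref{dj}. By \eqref{finner}, $|E_l|\le C_0$ off $\Omega$, so we may assume that $\lambda<2C_0$. Put $c=1/(2C_0)$. For each $x\notin\Omega$ choose a longest system of $\lambda$-jumps $u_1<v_1\le u_2<\cdots$ of the sequence $E_l(x)$. Set
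$$
G_l(x)=c\lambda\operatorname{sgn}\big(E_{u_j}(x)-E_{v_j}(x)\big)\quad\text{if }u_j<l\le v_j,
$$
and set $G_l(x)=0$ in all other cases. Let $Y$ be the left side of \eqref{dj}, which is finite because $l\le L$. The left side of \eqref{dual} is at least $cY$. Moreover
$$\sum_l|G_l(x)-G_{l-1}(x)|\le2c\lambda J_\lambda(E_l(x)).$$
We use \eqref{lip} with $g=c\lambda$. Only points $x\notin\Omega$ contribute, so \eqref{finner} applies and gives $\Gamma\le CY$. Thus $Y\le C\Sigma^{1/2}(\Sigma+Y)^{1/2}$, and so $Y\le C\Sigma$.

For \eqref{do} we have $\Omega=\emptyset$ and $\widetilde F=1$. Let $\tau_j(x)\in[l_{j-1},l_j]$ attain the $j$-th maximum, and put
$$
a_j(x)=E_{l_{j-1}}(x)-E_{\tau_j(x)}(x),\qquad G_l^j=\tfrac12a_j1_{\{l_{j-1}<l\le\tau_j\}},\qquad G_l=\sum_jG_l^j .
$$
Let $Y=\sum_j\sum_xa_j(x)^2$, which is the left side of \eqref{do}. The left side of \eqref{dual} equals $Y/2$. For each $l$, at most one of the functions $G^j_l$ is not identically zero. Passing through the zero function when $j$ changes, we get
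$$\Delta_i(G_l,G_{l-1},R)\le\sum_j\Delta_i(G^j_l,G^j_{l-1},R).$$
We apply \eqref{lip} with $g=|a_j|/2$ and use $\sum_l|G_l^j-G_{l-1}^j|\le|a_j|$. Let $\mathcal M_i$ be the Hardy--Littlewood maximal operator in the $i$-th variable. It is bounded on $\ell^2$, so
$$
\Gamma\le C\sum_i\sum_j\sum_x|a_j(x)|\,\mathcal M_ia_j(x)\le CY .
$$
As before, $Y\le C\Sigma$.
\end{proof}

\subsection{Comparison with the averages along cubes}

For $2^k\le N<2^{k+1}$ put $\rho_N=A_N-E_{dk}$.

\begin{lemma}\label{compare}
We have $\displaystyle\sum_{x\notin\Omega}\Var^2(\rho_N(x))^2\le C\Sigma$.
\end{lemma}

\begin{proof}
Put
$$\sigma_k(x)=|\rho_{2^k}(x)|+\Var^2\big(A_N(x):2^k\le N<2^{k+1}\big).$$
An increment of $\rho_N$ between two different dyadic blocks $k,k'$ is at most $\sigma_k+\sigma_{k'}$. Along an increasing sequence of times, each block takes part in at most two such increments. Hence $\Var^2(\rho_N)^2\le C\sum_k\sigma_k^2$. It is enough to bound $\sum_{k\le k_0}\sum_{x\notin\Omega}\sigma_k(x)^2$ by $C\Sigma$, uniformly in $k_0$.

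\smallskip
\emph{Step 1: reduction to one variable.} For a function $\varphi$ on an interval $I$ define the seminorm
$$
\nu(\varphi)=\frac1{|I|}\sup\Big(\sum_n\Big|\sum_{t\in K_n}\big(\varphi(t)-\E_I\varphi\big)\Big|^2\Big)^{1/2}.
$$
The supremum is over families of disjoint intervals $K_n\subset I$. Suppose that $|I|=2^{k+3}$. If $K,K'\subset I$ are intervals of length at least $2^k$, then
\begin{equation}\label{nu1}
|\E_K\varphi-\E_{K'}\varphi|\le16\,\nu(\varphi).
\end{equation}
If $[u,u+2^{k+1})\subset I$, then
\begin{equation}\label{nu2}
\Var^2\big(\E_{[u,u+N)}\varphi:2^k\le N<2^{k+1}\big)\le16\,\nu(\varphi).
\end{equation}
For \eqref{nu2}, let $S_N$ be the sum of $\varphi-\E_I\varphi$ over $[u,u+N)$. Then for $N<N'$,
$$
\Big|\frac{S_{N'}}{N'}-\frac{S_N}N\Big|\le2^{-k}|S_{N'}-S_N|+|I|\,\nu(\varphi)\Big(\frac1N-\frac1{N'}\Big),
$$
and each of the two terms contributes at most $8\nu(\varphi)$ to the variation.

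Let $x\notin\Omega$, and let $Q=I_1\times\dots\times I_d$ be any cube of side $2^{k+3}$ that contains $x+[-2^{k+1},2^{k+1}]^d$. Let $\prod_j K_j$ and $\prod_j K'_j$ be boxes in $Q$ whose sides have length at least $2^k$. We pass from one box to the other by changing one side at a time. The averages of $\Pi(x,\cdot)$ over the two boxes then differ by at most
$$
8^{d-1}\sum_{i=1}^d\E_{y\in Q}\Big(\prod_{\epsilon\in V^*,\ \epsilon_i=0}F([x,y]_\epsilon)\Big)\big|\E_{K_i}\Phi_{F^i}(\cdot,z)-\E_{K_i'}\Phi_{F^i}(\cdot,z)\big| ,
$$
where $z=(x_j,y_j)_{j\ne i}$. We apply \eqref{nu1}, \eqref{nu2} and Minkowski's inequality. The Cauchy--Schwarz inequality and the second bound in \eqref{finner} then give
$$
\sigma_k(x)^2\le C\sum_{i=1}^d\E_{y\in Q}\,\nu\big(\Phi_{F^i}(\cdot,z)\big)^2,
$$
with $\nu$ computed on $I_i$.

Now translate the standard dyadic grid by a vector $a$ chosen uniformly from $[0,2^{k_0+3})^d$. For given $x$ and $k\le k_0$, the translated cube of side $2^{k+3}$ that contains $x$ is an admissible $Q$ with probability at least $2^{-d}$. We average over $a$, sum over $x$ and $k$, and use \eqref{good}. It remains to prove, for fixed $a$ and $i$, that
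\begin{equation}\label{goal}
\sum_Q|Q|\,\E_z\,\nu\big(\Phi_{F^i}(\cdot,z)\big)^2\le C\Sigma .
\end{equation}
Here $Q$ runs over the cubes of the translated grid that have side at most $2^{k_0+3}$ and satisfy $\E_Qw\le4^d$.

\smallskip
\emph{Step 2: a single cube.} Suppose that $\psi=\sum_K\psi_K$, where the $\psi_K$ have sum zero and are supported on disjoint intervals $K\subset I$. At most two of the $\psi_K$ contribute to the sum of $\psi$ over any given interval. Hence
\begin{equation}\label{atoms}
\nu(\psi)\le\frac{\sqrt2}{|I|}\Big(\sum_K\|\psi_K\|_{\ell^1}^2\Big)^{1/2}.
\end{equation}

Fix a cube $Q$ from \eqref{goal}, and write $I=I_i$ and $\Phi=\Phi_{F^i}$. For $t\in I$ let $\bar w(t)$ be the average of $w$ over $\{x\in Q:x_i=t\}$. Each coordinate of $z$ occurs in $s/2$ of the $s$ factors of $\Phi$. So Finner's inequality gives
\begin{equation}\label{slice}
\big(\E_z\Phi(t,z)^2\big)^{1/2}\le\bar w(t).
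\end{equation}
(For $d=1$ there is no $z$, and this is an equality.)

Let $\mathcal S$ be the family of maximal dyadic subintervals $K$ of $I$ with $\E_K\bar w>2\cdot4^d$. Let $\mathcal T_m$ be the family of dyadic subintervals of length $2^{-m}|I|\ge2$ that are not contained in a member of $\mathcal S$. For a function $\varphi$ on $I$, let $\varphi^\flat$ equal $\E_K\varphi$ on each $K\in\mathcal S$ and $\varphi$ elsewhere. Put $c_K(\varphi)=\E_Kh_K\varphi$. The Haar expansion of $\varphi^\flat$ is
$$\varphi^\flat=\E_I\varphi+\sum_{m\ge0}\sum_{K\in\mathcal T_m}c_K(\varphi)h_K .$$
By \eqref{atoms},
\begin{align}
\nu(\varphi^\flat)&\le C\sum_{m\ge0}2^{-m}\Big(\sum_{K\in\mathcal T_m}c_K(\varphi)^2\Big)^{1/2},\label{flat}\\
\nu(\varphi-\varphi^\flat)&\le\frac C{|I|}\Big(\sum_{K\in\mathcal S}\Big(\sum_{t\in K}|\varphi(t)|\Big)^2\Big)^{1/2}.\label{rest}
\end{align}
Take $\varphi=\Phi(\cdot,z)$. By Minkowski's inequality and \eqref{slice}, the $L^2$ norm in $z$ of the right side of \eqref{rest} is at most
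$$
\frac C{|I|}\Big(\sum_{K\in\mathcal S}\Big(\sum_{t\in K}\bar w(t)\Big)^2\Big)^{1/2}.
$$
For $K\in\mathcal S$ we have $\E_K\bar w\ge2\,\E_I\bar w$, and therefore
$$\sum_{t\in K}\bar w(t)\le2\sum_{t\in K}\big(\bar w^\flat(t)-\E_I\bar w^\flat\big).$$
So that $L^2$ norm is at most $C\nu(\bar w^\flat)$, to which \eqref{flat} also applies.

Let $R_K$ be the box obtained from $Q$ by replacing the side $I$ by $K$. Then $\E_z\,c_K(\Phi(\cdot,z))^2=D(F^i,R_K)$, and we have shown that
$$
\big(\E_z\nu(\Phi(\cdot,z))^2\big)^{1/2}\le C\sum_{m\ge0}2^{-m}\Big(\sum_{K\in\mathcal T_m}\big(D(F^i,R_K)+c_K(\bar w)^2\big)\Big)^{1/2}.
$$
Since $|R_K|=2^{-m}|Q|$ for $K\in\mathcal T_m$, the Cauchy--Schwarz inequality in $m$ gives
\begin{equation}\label{onecube}
|Q|\,\E_z\nu(\Phi(\cdot,z))^2\le C\sum_{m\ge0}2^{-m/2}\sum_{K\in\mathcal T_m}|R_K|\big(D(F^i,R_K)+c_K(\bar w)^2\big).
\end{equation}

\smallskip
\emph{Step 3: summing over the cubes.} Fix $m$. As $Q$ and $K\in\mathcal T_m$ vary, the boxes $R_K$ are distinct, and they satisfy $\E_{R_K}w\le2\cdot4^d$. They all occur in one scheme, at levels $l$ with $i_l=i$. This scheme is built in the translated grid, starting from points. First double the sides $j\ne i$, one at a time, until they have length $2^m$. Then repeatedly double each side $j\ne i$ once, followed by the side $i$.

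We apply \eqref{tel}, with the constant family $F^i$, and \eqref{telw} to this scheme. They show that the inner sum in \eqref{onecube}, summed over $Q$, is at most $C\Sigma$ uniformly in $m$. Summing over $m$ proves \eqref{goal}.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

A $\lambda$-jump of $A_N$ is a $\lambda/2$-jump of the dyadic averages or of $\rho_N$. Also $\lambda^2J_{\lambda/2}(\rho_N)\le4\Var^2(\rho_N)^2$. Lemmas \ref{dyadic} and \ref{compare} therefore give
\begin{equation}\label{key}
\lambda^2\sum_{x\notin\Omega}J_\lambda(A_N(x))\le C\Sigma\qquad(\lambda>0).
\end{equation}
Put $\Psi_b(u)=\min(u^s,u^b)$, so that $\Sigma=\sum_x\Psi_{2s}(F(x))$. By \eqref{omega} and \eqref{key},
\begin{equation}\label{distJ}
\big|\{x:\lambda^2J_\lambda(A_N(x))>1\}\big|\le C\sum_\epsilon\sum_x\Psi_{2s}(|F_\epsilon(x)|).
\end{equation}

For the variation we refine \eqref{key}. Replace every $F_\epsilon$ by $F_\epsilon1_{\{F>c\lambda\}}$, where $c=1/(2^{d+2}C_0)$. By \eqref{finner}, this changes $A_N(x)$ by at most $\lambda/4$ for $x\notin\Omega$. It can only make $\Omega$ smaller. Applying \eqref{key} to the new functions, with $\lambda/2$ in place of $\lambda$, we get
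$$
\lambda^2\sum_{x\notin\Omega}J_\lambda(A_N(x))\le C\sum_{x:\ F(x)>c\lambda}\Psi_{2s}(F(x)).
$$
Off $\Omega$ we have $|A_N|\le C_0$. Put $\lambda_n=2^{1-n}C_0$. Sorting the increments by size shows that, off $\Omega$,
$$\Var^r(A_N)^r\le\sum_{n\ge1}(2\lambda_n)^rJ_{\lambda_n}(A_N).$$
Since $r>2$, it follows that
$$
\sum_{x\notin\Omega}\Var^r(A_N(x))^r\le C\sum_x\Psi_{2s}(F(x))\sum_{n\geq1:\ c\lambda_n<F(x)}\lambda_n^{r-2}\le C\sum_x\Psi_{b}(F(x)),
$$
where $b=2s+r-2$. Together with \eqref{omega} this gives
\begin{equation}\label{distV}
\big|\{x:\Var^r(A_N(x))>1\}\big|\le C\sum_\epsilon\sum_x\Psi_b(|F_\epsilon(x)|).
\end{equation}

We return to $X$ by Calder\'on's transference \cite{Ca}. Write $T^n=T_1^{n_1}\cdots T_d^{n_d}$. Fix integers $N_*$ and $P$ and a point $x\in X$. Take $F_\epsilon(n)=f_\epsilon(T^nx)$ for $n\in[0,P+N_*)^d$, and $F_\epsilon(n)=0$ otherwise. Then $A_N(n)=M_N(T^nx)$ for $n\in[0,P)^d$ and $N\le N_*$. Integrate \eqref{distV} in $x$, divide by $P^d$, and let $P\to\infty$ and then $N_*\to\infty$. We obtain
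$$
\mu\{\Var^r(M_N)>1\}\le C\sum_\epsilon\int\Psi_b(|f_\epsilon|)\,d\mu .
$$

We may assume that $\|f_\epsilon\|_{p_\epsilon}=1$ for all $\epsilon$. Replacing each $f_\epsilon$ by $t^{-q/p_\epsilon}f_\epsilon$ divides $M_N$ by $t$. Hence
\begin{equation}\label{final}
\mu\{\Var^r(M_N)>t\}\le C\sum_\epsilon\int\Psi_b\big(t^{-q/p_\epsilon}|f_\epsilon|\big)\,d\mu .
\end{equation}
For $s\le p\le b$ we have $\Psi_b(u)\le u^p$, so the right side is at most $Ct^{-q}$. The same argument applied to \eqref{distJ}, with $\lambda/t$ in place of $\lambda$, gives the bound for the jumps.

If $s<p<b$ and $v\ge0$, then
$$
\int_0^\infty t^{q-1}\Psi_b(t^{-q/p}v)\,dt=\frac pq\,v^p\int_0^\infty\Psi_b(u)u^{-p-1}\,du\le Cv^p .
$$
Since $b>2^d$, integrating \eqref{final} against $qt^{q-1}dt$ gives the $L^q$ estimate. The last assertion of the theorem is the case $p_\epsilon=2^{d-1}$, applied to a sequence of values of $r$ decreasing to $2$. \qed

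\medskip
\noindent{\bfseries Remarks 1}
\begin{itemize}
\item The proof gives the $L^q$ estimate for $\Var^r$ in the larger range $2^{d-1}<p_\epsilon<2^d+r-2$.
\item It also gives $\sup_\lambda\|\lambda J_\lambda(M_N)^{1/2}\|_q\le C\prod_\epsilon\|f_\epsilon\|_{p_\epsilon}$ when $2^{d-1}<p_\epsilon<2^d$ for all $\epsilon$.
\end{itemize}

\subsection{Proof of Theorem \ref{bounded}}

When $F\le1$ the set $\Omega$ is empty, so \eqref{key} holds with the sum over all of $\Z^d$. Put $l_j=d\lfloor\log_2N_j\rfloor$. At every point,
$$
\sum_j\max_{N_{j-1}\le N\le N_j}|A_N-A_{N_{j-1}}|^2\le2\sum_j\max_{l_{j-1}\le l\le l_j}|E_l-E_{l_{j-1}}|^2+2\Var^2(\rho_N)^2 .
$$
By \eqref{do} and Lemma \ref{compare}, the sum of the right side over $\Z^d$ is at most $C\Sigma$. We transfer this bound and \eqref{key} as in the preceding proof, where now $\Sigma\le(P+N_*)^d$. This gives both statements. \qed

\subsection{Proof of Theorem \ref{sharp}}

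(1) Take $f_{e_1}=f$ and all other $f_\epsilon=1$. Then $M_N$ is the Birkhoff average of $f$.

Let $Z$ be a Brownian motion started at $0$. Almost surely its 2-variation is infinite on every interval, by a theorem of P. L\'evy (see \cite{Ta}). By continuity of the paths, for each $n\ge1$ there is a finite subset of $[2^{-n},2^{1-n}]$, containing the endpoints, on which the 2-variation of $Z$ exceeds $1$ with probability at least $1-2^{-n}$. List the union of these sets as $1=t_0>t_1>\cdots$. By the Borel--Cantelli lemma, $\Var^2(Z_{t_k})=\infty$ almost surely.

Let $X=\mathbb T^{\mathbb N}$ with Haar measure. Realize the independent increments $Z_{t_{k-1}}-Z_{t_k}$ as functions of the respective coordinates $x_k$. Let $f=\sin Z_1$. Its conditional expectation given $x_{k+1},x_{k+2},\dots$ is
$$g_k=e^{-(1-t_k)/2}\sin Z_{t_k}.$$
The exponential factor is monotone and lies between two positive constants. Also $Z_{t_k}\to0$, and the sine is bi-Lipschitz near $0$. Hence $\Var^2(g_k)=\infty$ a.e.

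Let $T$ be the rotation by a vector $(\omega_1,\omega_2,\dots)$. We choose the $\omega_k$ inductively, keeping $1,\omega_1,\omega_2,\dots$ rationally independent so that $T$ is ergodic. Suppose that $\omega_1,\dots,\omega_k$ have been chosen. The mean ergodic theorem gives $N_k>N_{k-1}$ such that the $N_k$-th average of $f$ for the rotation by $(\omega_1,\dots,\omega_k,0,0,\dots)$ is within $2^{-k}$ of $g_k$ in $L^2$. Translation is continuous in $L^2$. So by requiring all later $\omega_j$ to be small enough, we ensure that $\|M_{N_k}-g_k\|_2\le2^{1-k}$. Then $\sum_k|M_{N_k}-g_k|<\infty$ a.e., and therefore $\Var^2(M_N)=\infty$ a.e.

\smallskip
(2) Assume \eqref{range}. For $\epsilon\in V^*$ let
$$
S_\epsilon g=\sup_N\E_{n\in[0,N)^d}\,|g|\circ T_1^{\epsilon_1n_1}\cdots T_d^{\epsilon_dn_d}.
$$
This operator is of weak type $(1,1)$, by transference of the Hardy--Littlewood inequality. Finner's inequality gives
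$$\sup_N|M_N|\le\prod_\epsilon\big(S_\epsilon|f_\epsilon|^{p_\epsilon}\big)^{1/p_\epsilon},$$
where a factor with $p_\epsilon=\infty$ is read as $\|f_\epsilon\|_\infty$. Let $M_N^{(k)}$ be the averages of the functions $f_\epsilon1_{\{|f_\epsilon|\le k\}}$. By multilinearity and the last bound, $\sup_N|M_N-M_N^{(k)}|\to0$ in measure as $k\to\infty$. For each $k$ the sequence $M_N^{(k)}$ converges a.e.\ by Theorem \ref{main}. Hence so does $M_N$.

Conversely, suppose that $\gamma=\sum_{\epsilon_i=1}1/p_\epsilon>1$ for some $i$. Let $T_i$ be an irrational rotation of $(0,1]$, and let the other $T_j$ be the identity. Take $f_\epsilon(x)=x^{-1/(\gamma p_\epsilon)}$ if $\epsilon_i=1$, and $f_\epsilon=1$ otherwise. Then $f_\epsilon\in L^{p_\epsilon}$. But $M_N$ is the Birkhoff average of the function $1/x$, which tends to $+\infty$ a.e. \qed

\medskip
\noindent{\bfseries Remarks 2}
\begin{itemize}
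\item When all the exponents $p_\epsilon$ are equal, Theorems \ref{main} and \ref{sharp} determine exactly the pairs $(p,r)$ for which $\Var^r(M_N)$ is always finite a.e. They are those with $p\ge2^{d-1}$ and $r>2$.
\item Unequal exponents can satisfy \eqref{range} with some $p_\epsilon<2^{d-1}$. In that case we have proved convergence only. We do not know whether the $r$-variation is then finite for every $r>2$.
\item The threshold $2^{d-1}$ concerns arbitrary commuting transformations. We do not claim that it is optimal when $T_1=\dots=T_d$; see \cite{DTT} for maximal inequalities in that case. Our proof does not cover the non-commuting averages of \cite{CF}.
\end{itemize}

\end{document}
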